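\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Av}{\mathbb E}

\title[The Cartan--Hadamard inequality with rank one models]{The Cartan--Hadamard inequality with rank one symmetric models for small volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

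\begin{document}

\begin{abstract}
We prove a sharp isoperimetric comparison whose model is the complex hyperbolic space. If $(M^n,g)$, $n\geq4$, is a Cartan--Hadamard manifold with $\Sec_g\leq-1$ and $\Ric_g\leq-(n+2)$, then its isoperimetric profile is at least the complex hyperbolic one for all volumes below a dimensional threshold. We assume neither a complex structure nor a lower curvature bound, and equality holds only for complex hyperbolic balls.

We prove the corresponding inequality, with rigidity, for every rank one symmetric space of noncompact type. The case of arbitrary volumes remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a Cartan--Hadamard manifold, that is, a complete and simply connected Riemannian manifold with $\Sec_g\le0$. The generalized Cartan--Hadamard conjecture, recently proved in \cite{OAI,ADNR2}, says that if $\Sec_g\leq-1$, then the isoperimetric profile $I_{(M,g)}$ is at least that of the real hyperbolic space.

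The complex, quaternionic, and octonionic hyperbolic spaces have curvature in $[-4,-1]$, and their profiles are strictly larger than the real hyperbolic one. It is natural to ask for curvature conditions under which these spaces are the extremal ones. We answer this question for small volumes. In the complex case, it suffices to bound the sectional and Ricci curvatures from above by those of the model. We denote by $\omega_n$ the volume of the Euclidean unit ball.

\begin{theorem}\label{thm:complex}
For each $n\geq4$ there exists $v_0=v_0(n)>0$ with the following property. If $(M^n,g)$ is a Cartan--Hadamard manifold with $\Sec_g\leq-1$ and $\Ric_g\leq-(n+2)$, then
\begin{equation}\label{eq:complex}
I_{(M,g)}(v)^2\geq n^2\omega_n^{2/n}v^{2-2/n}+n^2v^2\quad\text{for any }v\in(0,v_0].
\end{equation}
Moreover, a set of volume $v\in(0,v_0]$ attains this lower bound if and only if $n$ is even and the set is, up to a null set, a geodesic ball isometric to a ball of $\mathbb{CH}^{n/2}$.
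\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:complex} is the squared perimeter of the ball of volume $v$ in $\mathbb{CH}^{n/2}$. The hypotheses hold for every K\"ahler Cartan--Hadamard manifold with $\Sec_g\leq-1$ and holomorphic sectional curvature at most $-4$.
\end{remark}

To reach the other models, we use a version of the Ricci curvature in which curvatures below $-4$ are counted as $-4$. Let $q\in[0,n-1]$ be a real number.

\begin{assumption}\label{as:q}
For every unit vector $z\in TM$, the eigenvalues $k_1,\dots,k_{n-1}$ of the Jacobi operator $w\mapsto \mathrm{Rm}(w,z)z$ on $z^\perp$ satisfy
\[
k_i\leq-1\ \text{ for all }i,\qquad \sum_{i=1}^{n-1}\max\{k_i,-4\}\leq-(n-1+3q).
\]
\end{assumption}

For example, this holds if $-4\leq\Sec_g\leq-1$ and $\Ric_g\leq-(n-1+3q)$. We define the model profile $I_q$ by
\begin{equation}\label{eq:model}
\theta_q(r):=\sinh^{n-1}r\,\cosh^qr,\qquad I_q\Bigl(n\omega_n\int_0^r\theta_q\Bigr):=n\omega_n\theta_q(r).
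\end{equation}
The complex, quaternionic, and octonionic hyperbolic spaces satisfy Assumption~\ref{as:q} with $q=1,3,7$, respectively. The real hyperbolic spaces of curvature $-1$ and $-4$ satisfy it with $q=0$ and $q=n-1$. We call these spaces the \emph{rank one models with parameter $q$}. In each of them, $I_q(v)$ is the perimeter of a ball of volume $v$.

\begin{theorem}\label{thm:rankone}
For each $n\geq4$ there exists $v_0=v_0(n)>0$ such that every Cartan--Hadamard manifold $(M^n,g)$ satisfying Assumption~\ref{as:q} has
\[
I_{(M,g)}(v)\geq I_q(v)\quad\text{for any }v\in(0,v_0].
\]
Moreover, a set $E$ of volume $v\in(0,v_0]$ has $P_g(E)=I_q(v)$ if and only if it is, up to a null set, a geodesic ball isometric to a ball in a rank one model with parameter $q$.
\end{theorem}

\begin{remark}
We do not prove these inequalities for all volumes, and the threshold $v_0(n)$ is not computed. Section~\ref{sec:arbitrary} records what we know beyond it.
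\end{remark}

\subsection{Brief history of the conjecture.}
The Cartan--Hadamard conjecture was proved by Weil and Bol for surfaces, by Kleiner \cite{Kleiner} for $n=3$, and by Croke \cite{Croke} for $n=4$ with the Euclidean model; see \cite{KK2,GS} for its history. Small volumes were studied by Morgan and Johnson \cite{MJ} and by Druet \cite{Druet}. Agnoletto, Da Silva, Nardulli, and Resende \cite{ADNR1} treated small volumes in every dimension under a lower Ricci bound, and their paper is the starting point of this one. Chen, Ghomi, and Wang \cite{CGW} obtained the Euclidean comparison for $n\leq9$. The full conjecture was then proved by OpenAI \cite{OAI}, with another proof in \cite{ADNR2}. In all of these results the model has constant curvature.

\subsection{Brief history of the rank one problem.}
The Gromov--Ros conjecture states that balls are isoperimetric in the rank one models themselves. For small volumes see Silini \cite{Silini}; a proof for all volumes was recently given by Kalaj \cite{Kalaj}. These works concern the symmetric metrics, and we do not use them. Upper bounds on the sectional and Ricci curvatures were combined by Setti \cite{Setti} to estimate the bottom of the spectrum, and by Kloeckner and Kuperberg \cite{KK1} to refine G\"unther's volume comparison. Our Lemma~\ref{lem:riccati} is an estimate of this kind.

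\subsection{What is new?}
As far as we know, Theorems~\ref{thm:complex} and \ref{thm:rankone} are the first sharp isoperimetric comparisons under upper curvature bounds whose models are the complex, quaternionic, and octonionic hyperbolic spaces. They do not follow from a comparison with a space form. For $0<q<n-1$, the profile $I_q$ is strictly larger than that of curvature $-1$, and strictly smaller than that of the space form with Ricci curvature $-(n-1+3q)$. In particular, they lie in the borderline case of Druet's scalar curvature criterion. In the equality case, the Hopf fibration of the model is recovered from purely Riemannian hypotheses.

\subsection{Overview of the strategy of the proof}
\begin{enumerate}
\item In Section~\ref{sec:prelim}, we bound the mean curvature of geodesic spheres from below by $\theta_q'/\theta_q$. We also show that equality on a single ball identifies the metric on that ball.
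\item In Section~\ref{sec:local}, we prove the inequality for sets trapped between two nearby concentric spheres. This extends the normal graph lemma of \cite{ADNR1}, and uses spherical harmonics as in Fuglede \cite{Fuglede}. Without a lower curvature bound we have no uniform regularity, so we do not require the boundary to be a graph. We test it instead against a vector field obtained from a Poisson equation on the unit sphere.
\item In Section~\ref{sec:reduction}, we show that a minimizing counterexample would be trapped in this way. The tool is the sharp Sobolev inequality of \cite{OAI}, followed by a centering argument in the spirit of Heintze \cite{Heintze} and \cite{OAI}. Section~\ref{sec:small} concludes the proofs.
\end{enumerate}

\section{Notation}\label{sec:notation}

Throughout, $n\geq4$, $m:=n-1$, and $\sigma:=n\omega_n$ is the area of the unit sphere $\bbS^m$. The letters $c,C$ denote positive constants that depend only on $n$. We write $P_g(E)$ for the perimeter of $E$, $\partial^*E$ for its reduced boundary, and $\nu$ for its outer unit normal. The isoperimetric profile is
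\[
I_{(M,g)}(v):=\inf\{P_g(E):\vol_g(E)=v\}.
\]
The mean curvature $H$ is the sum of the principal curvatures, so $H=m$ on $\bbS^m\subset\mathbb R^n$.

Given a point $o$ in a Cartan--Hadamard manifold, we use polar coordinates $x=\exp_o(r\xi)$ with $\xi\in\bbS^m\subset T_oM$, and we write
\[
g=dr^2+g_r,\qquad d\vol_g=J(r,\xi)\,dr\,d\xi,\qquad \Delta r=\partial_r\log J .
\]
By the Rauch and Hessian comparison theorems,
\begin{equation}\label{eq:rauch}
g_r\geq r^2g_{\bbS^m},\qquad \exp_o^{-1}\text{ is $1$-Lipschitz},\qquad \Hess(r^2/2)\geq g .
\end{equation}

\subsection{Isoperimetric regions.}

\begin{definition}\label{def:regular}
A nonempty bounded open set $E$ is \emph{$\Lambda$-regular} if $\Gamma:=\partial E$ has finite $\cH^m$-measure and contains a dense, relatively open subset $\Gamma_{\rm reg}$ of full measure such that:
\begin{enumerate}
\item $\Gamma_{\rm reg}$ is a locally $C^{1,1}$ hypersurface with $E$ on one side, and $|H|\leq\Lambda$ almost everywhere;
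\item there are Lipschitz functions $\chi_j:\Gamma\to[0,1]$, compactly supported in $\Gamma_{\rm reg}$, with $\chi_j\to1$ almost everywhere and $\int_\Gamma|\nabla\chi_j|^2\to0$.
\end{enumerate}
\end{definition}

For such a set, $P_g(E)=\cH^m(\Gamma)$. Using the cutoffs $\chi_j$, we obtain for every Lipschitz vector field $X$ that
\begin{equation}\label{eq:firstvar}
\int_\Gamma\dv_\Gamma X=\int_\Gamma H\langle X,\nu\rangle .
\end{equation}
We use the standard regularity theory in the following form; see \cite{Morgan,SZ} and \cite[Section 7]{GS}.

\begin{proposition}\label{prop:regularity}
Let $B$ be a geodesic ball in a Cartan--Hadamard manifold, and let $E\subset B$ have least perimeter among subsets of $B$ of volume $v\in(0,\vol_g(B))$. After a modification by a null set, $E$ is open and the following holds. Inside $B$, the boundary $\partial E$ is smooth with constant mean curvature $H_0$, apart from a compact singular set of Hausdorff dimension at most $n-8$. Near $\partial B$, it is $C^{1,1}$ with $H\leq H_0$ almost everywhere. The regular points are dense in $\partial E$.
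\end{proposition}

The area ratios of $\partial E$ are bounded near the singular set, which is $\cH^{m-2}$-null. The usual covering argument therefore gives the cutoffs of Definition~\ref{def:regular}; see \cite[Lemma 3.1]{MR}.

\subsection{The sharp Sobolev inequality.}
We need the following case of \cite[Theorem 3.1]{OAI}. See \cite[Section 3]{CM} for the normalization used here.

\begin{theorem}\label{thm:sobolev}
Let $\Sigma^m$, $m\geq3$, be a locally $C^{1,1}$ hypersurface, possibly incomplete, in a Cartan--Hadamard manifold, and let $p:=2m/(m-2)$. Every compactly supported Lipschitz function $u$ on $\Sigma$ satisfies
\[
\int_\Sigma\Bigl(\frac{4m}{m-2}|\nabla u|^2+H^2u^2\Bigr)\geq m^2\sigma^{2/m}\Bigl(\int_\Sigma|u|^p\Bigr)^{2/p}.
\]
\end{theorem}

Applying this to $\chi_ju$, we see that it holds for every Lipschitz function $u$ on the boundary of a $\Lambda$-regular set.

\section{Preliminary results}\label{sec:prelim}

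In this section, $(M^n,g)$ is a Cartan--Hadamard manifold satisfying Assumption~\ref{as:q}, the point $o\in M$ is arbitrary, and $r=d_g(o,\cdot)$.

\begin{lemma}\label{lem:riccati}
We have
\begin{equation}\label{eq:laplacian}
\Delta r\geq m\coth r+q\tanh r=\frac{\theta_q'(r)}{\theta_q(r)} .
\end{equation}
If equality holds along a radial geodesic for $0<r<R$, then $q$ is an integer and the Jacobi operator along this segment is $-(\mathrm{Id}+3\Pi)$, where $\Pi$ is a parallel orthogonal projection of rank $q$.
\end{lemma}

\begin{proof}
We work in a parallel orthonormal frame normal to the geodesic. Given a continuous path $K(r)\geq0$ of symmetric matrices, let $Y''=KY$ with $Y(0)=0$ and $Y'(0)=\mathrm{Id}$, and set $S_K:=Y'Y^{-1}$. Then $S_K'+S_K^2=K$ and
\[
\langle S_K(r)w,w\rangle=\min\Bigl\{\int_0^r\bigl(|y'|^2+\langle Ky,y\rangle\bigr):\ y(0)=0,\ y(r)=w\Bigr\}.
\]
In particular, $S_K$ is monotone in $K$.

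Now let $-K$ be the Jacobi operator, so that $\Delta r=\tr S_K$. Let $\tilde K:=\min\{K,4\}$ be obtained by truncating the eigenvalues. By Assumption~\ref{as:q},
\[
\mathrm{Id}\leq\tilde K\leq4\,\mathrm{Id},\qquad \tilde K\leq K,\qquad\tr\tilde K\geq m+3q .
\]
Since $2\coth2r=\coth r+\tanh r$, the matrix $T:=S_{\tilde K}-\coth r\,\mathrm{Id}$ satisfies
\[
0\leq T\leq\tanh r\,\mathrm{Id},\qquad T'+2\coth r\,T+T^2=\tilde K-\mathrm{Id}.
\]
Its trace $\tau$ therefore obeys
\begin{equation}\label{eq:tau}
\tau'+(2\coth r+\tanh r)\tau=\tr(\tilde K-\mathrm{Id})+\tr(\tanh r\,T-T^2)\geq3q .
\end{equation}
This reads $(\tau\sinh^2r\cosh r)'\geq q(\sinh^3r)'$, so $\tau\geq q\tanh r$. Since $S_K\geq S_{\tilde K}$, we obtain \eqref{eq:laplacian}.

Suppose that equality holds on $(0,R)$. Then $S_K=S_{\tilde K}$, $\tau=q\tanh r$, and \eqref{eq:tau} is an equality. Hence $T=\tanh r\,\Pi$ for an orthogonal projection $\Pi(r)$ of rank $q$, and the Riccati equation gives
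\[
K-\mathrm{Id}=3\Pi+\tanh r\,\Pi' .
\]
Differentiating $\Pi^2=\Pi$ shows that $\Pi'$ is off-diagonal with respect to $\ker\Pi\oplus\operatorname{im}\Pi$. Thus the nonnegative matrix $K-\mathrm{Id}$ has a vanishing diagonal block on $\ker\Pi$. Its off-diagonal blocks must then vanish, that is, $\Pi'=0$.
\end{proof}

\begin{lemma}\label{lem:rigidity}
If equality holds in \eqref{eq:laplacian} on $B_R(o)\setminus\{o\}$, then $B_R(o)$ is isometric to a ball in a rank one model with parameter $q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:riccati}, the Jacobi operator at $o$ in the direction $\xi$ is $-(\mathrm{Id}+3\Pi_\xi)$. This defines smooth orthogonal distributions $\mathcal D_1:=\ker\Pi$ and $\mathcal D_2:=\operatorname{im}\Pi$ on $\bbS^m$, of ranks $l:=m-q$ and $q$. Let $\gamma_{x,y}$ be the round metric multiplied by $x$ on $\mathcal D_1$ and by $y$ on $\mathcal D_2$. Solving the Jacobi equation, we get
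\begin{equation}\label{eq:polar}
g=dr^2+\sinh^2r\;\gamma_{1,\cosh^2r}\quad\text{on }B_R(o).
\end{equation}
If $q=0$ or $q=m$, this is a real hyperbolic metric. Otherwise, it suffices to show that $\mathcal D_2$ is tangent to a Hopf fibration, since \eqref{eq:polar} is then the polar form of the corresponding model.

\medskip
\noindent\textit{Step 1: A geodesic tangent to $\mathcal D_i$ stays tangent to it.}
For a unit vector $w\perp\xi$, the quantity $3|\Pi_\xi w|^2=-\Sec_g(\xi,w)-1$ depends only on the plane spanned by $\xi$ and $w$. It is therefore constant along the velocity of a great circle, which proves the claim. Equivalently, the symmetrized second fundamental forms of both distributions vanish.

Take a local orthonormal frame $(e_i)$ of the round sphere adapted to the splitting. Let $\alpha$ and $\beta$ be the averages over $\bbS^m$ of
\[
\frac14\sum_{e_i,e_j\in\mathcal D_1}\bigl|\Pi[e_i,e_j]\bigr|^2\qquad\text{and}\qquad\frac14\sum_{e_i,e_j\in\mathcal D_2}\bigl|(\mathrm{Id}-\Pi)[e_i,e_j]\bigr|^2 .
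\]
When both symmetrized second fundamental forms vanish, Walczak's integral formula \cite{Walczak} states that $\alpha+\beta$ is the average of $\sum\Sec(e_i,e_j)$, the sum being over $e_i\in\mathcal D_1$ and $e_j\in\mathcal D_2$. On the round sphere this gives
\begin{equation}\label{eq:walczak}
\alpha+\beta=lq .
\end{equation}

\medskip
\noindent\textit{Step 2: The scalar curvature of $\gamma_{x,y}$.}
In any orthonormal frame with $[e_i,e_j]=\sum_kc_{ij}^ke_k$ and $a_i:=\sum_kc_{ik}^k$, we have
\[
\Scal=\sum_i\bigl(2e_i(a_i)-a_i^2\bigr)-\frac14\sum_{i,j,k}(c_{ij}^k)^2-\frac12\sum_{i,j,k}c_{ij}^kc_{ik}^j .
\]
Rescaling the adapted frame, we see that the average scalar curvature of $\gamma_{x,y}$ has the form
\[
\mathcal S(x,y)=\frac{A_1}{x}+\frac{A_2}{y}-\alpha\frac{y}{x^2}-\beta\frac{x}{y^2}
\]
for some constants $A_1,A_2$. The round metric has $\Ric=m-1$, so the first variation formula for the scalar curvature gives $\partial_x\mathcal S(1,1)=-(m-1)l$ and $\partial_y\mathcal S(1,1)=-(m-1)q$. Hence $A_1=(m-1)l+2\alpha-\beta$ and $A_2=(m-1)q-\alpha+2\beta$. With \eqref{eq:walczak}, we obtain
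\begin{equation}\label{eq:berger}
\mathcal S(1,t)=(m-1)\Bigl(l+\frac qt\Bigr)-lq\,\frac{(t-1)^2}{t}+\beta\,\frac{(t-1)^3}{t^2}.
\end{equation}

\medskip
\noindent\textit{Step 3: $\mathcal D_2$ is integrable.}
The second fundamental form $A$ of $\partial B_r(o)$ has the eigenvalues $\coth r$ and $\coth r+\tanh r$, with multiplicities $l$ and $q$. Thus
\[
H^2-|A|^2=m(m-1)\coth^2r+2q(m-1)+q(q-1)\tanh^2r .
\]
By \eqref{eq:polar} and \eqref{eq:berger}, the average scalar curvature of $\partial B_r(o)$ is
\[
\frac{m(m-1)}{\sinh^2r}-\frac{q(m-1)}{\cosh^2r}-lq\tanh^2r+\beta\tanh^4r .
\]
We also have $\Ric_g(\partial_r,\partial_r)=-(m+3q)$. The Gauss equation
\[
\Scal_g=\Scal_{\partial B_r(o)}+2\Ric_g(\partial_r,\partial_r)-H^2+|A|^2
\]
now shows that the average of $\Scal_g$ over $\partial B_r(o)$ is $-n(m+3q)+\beta\tanh^4r$. But Assumption~\ref{as:q} implies $\Ric_g\leq-(m+3q)$. Hence $\beta=0$, and $\mathcal D_2$ is integrable.

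By Step 1, the leaves of $\mathcal D_2$ are great spheres, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. So the leaves fiber $\bbS^m$ by parallel great spheres. Every such fibration is congruent to a Hopf fibration \cite{Escobales,Ranjan,GWZ}.
\end{proof}

\section{The inequality for sets between two spheres}\label{sec:local}

In this section the model ball has radius one.

\begin{lemma}\label{lem:local}
There exists $\epsilon=\epsilon(n)\in(0,\frac14)$ with the following property. Let $\theta\in C^2([0,2])$ be positive on $(0,2]$, with $\|\theta-r^m\|_{C^2}\leq\epsilon$ and $\theta(r)/r^m\to1$ as $r\to0$, and put $V(r):=\int_0^r\theta$. Let $(M^n,g)$ be a Cartan--Hadamard manifold, and let $o\in M$ be such that $\Delta r\geq\theta'/\theta$ for $0<r<2$. If a finite perimeter set $E$ satisfies
\begin{equation}\label{eq:localhyp}
B_{1-\epsilon}(o)\subset E\subset B_{1+\epsilon}(o),\qquad\vol_g(E)=\sigma V(1),\qquad\int_E\xi\,d\vol_g=0,
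\end{equation}
then $P_g(E)\geq\sigma\theta(1)$. If equality holds, then $E=B_1(o)$ up to a null set, and $\Delta r=\theta'/\theta$ for $0<r<1$.
\end{lemma}

\begin{proof}
By hypothesis, $J/\theta$ is nondecreasing in $r$ and at least $1$. Let $E_\xi:=\{r>0:\exp_o(r\xi)\in E\}$, and define on $\bbS^m$ the functions
\[
s:=|E_\xi|,\qquad\rho:=\operatorname{ess\,sup}E_\xi,\qquad a:=J(\rho,\xi),\qquad u:=\int_{E_\xi}J\,dr .
\]
Then $1-\epsilon\leq s\leq\rho\leq1+\epsilon$. We measure the deviation from the model by
\[
f:=s-1,\qquad e:=a-\theta(s),\qquad d:=u-V(s).
\]
Integrals without a domain, and the norm $\|\cdot\|$, are taken on $\bbS^m$ and in $L^2(\bbS^m)$, respectively.

\medskip
\noindent\textit{Step 1: An estimate on each ray.} We claim that $e\geq0$ and
\begin{equation}\label{eq:ray}
0\leq d\leq\Bigl(\frac1n+C\epsilon\Bigr)e .
\end{equation}
Since $\theta'\geq1$ on $[1-\epsilon,1+\epsilon]$, we have $e\geq(a-\theta(\rho))+(\rho-s)$, and both terms are nonnegative. The sets $E_\xi\setminus(0,s)$ and $(0,s)\setminus E_\xi$ lie in $[1-\epsilon,1+\epsilon]$ and have the same measure, which is at most $\rho-s$. Hence
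\[
0\leq\int_{E_\xi}\theta\,dr-V(s)\leq C\epsilon(\rho-s).
\]
By the monotonicity of $J/\theta$,
\[
0\leq u-\int_{E_\xi}\theta\,dr\leq\Bigl(\frac a{\theta(\rho)}-1\Bigr)V(\rho)\leq\Bigl(\frac1n+C\epsilon\Bigr)\bigl(a-\theta(\rho)\bigr).
\]
Adding these two estimates gives \eqref{eq:ray}.

\medskip
\noindent\textit{Step 2: A lower bound for the perimeter.} We claim that every smooth vector field $Z$ on the round sphere with $|Z|\leq1$ satisfies
\begin{equation}\label{eq:calibration}
P_g(E)\geq\int a\sqrt{1-|Z|^2}+(1-\epsilon)^{m-1}\int f\,\dv Z .
\end{equation}
Regard $Z$ as a vector field on $M\setminus\{o\}$ through polar coordinates, and put $X:=(1-\epsilon)^{m-1}Z/J$. The square roots of the eigenvalues of $g_r$ relative to $g_{\bbS^m}$ have product $J$, and by \eqref{eq:rauch} each is at least $r$. So each is at most $J/r^{m-1}$. It follows that $|X|_g\leq|Z|$ wherever $r\geq1-\epsilon$. As $X\perp\partial_r$, on $\partial^*E$ we have
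\begin{equation}\label{eq:CS}
1\geq\sqrt{1-|Z|^2}\;|\langle\nu,\partial_r\rangle|+\langle X,\nu\rangle .
\end{equation}

The radial projection $\partial^*E\to\bbS^m$ has Jacobian $|\langle\nu,\partial_r\rangle|/J$. By the slicing theory of finite perimeter sets \cite[Section 3.11]{AFP}, the point $\exp_o(\rho(\xi)\xi)$ belongs to $\partial^*E$ for almost every $\xi$. By the area formula, the integral of the first term of \eqref{eq:CS} is therefore at least $\int a\sqrt{1-|Z|^2}$.

For the second term, $X$ is tangent to the geodesic spheres and $\dv_gX=(1-\epsilon)^{m-1}(\dv Z)/J$. The divergence theorem on $E\setminus B_{1/2}(o)$ gives
\[
\int_{\partial^*E}\langle X,\nu\rangle=(1-\epsilon)^{m-1}\int\Bigl(s-\frac12\Bigr)\dv Z=(1-\epsilon)^{m-1}\int f\,\dv Z .
\]
This proves \eqref{eq:calibration}.

\medskip
\noindent\textit{Step 3: The choice of $Z$.} Let $f_0$ and $f_1$ be the projections of $f$ onto the spherical harmonics of degrees $0$ and $1$. Solve $\Delta\psi=f-f_0$ on $\bbS^m$ and take $Z:=2n\nabla\psi$. Since $|f|\leq\epsilon$, elliptic estimates on the round sphere give $|Z|\leq C\epsilon$. Inequality \eqref{eq:calibration} holds for this field, because smoothing $f$ produces fields that converge to $Z$ uniformly and whose divergences converge in $L^2$.

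The first two positive eigenvalues of $\bbS^m$ are $m$ and $2n$. Therefore
\[
\int f\,\dv Z=2n\bigl(\|f\|^2-\|f_0\|^2\bigr),\qquad\int|Z|^2\leq2n\|f\|^2+C\|f_1\|^2 .
\]
Since $a=\theta(s)+e$ and $|Z|\leq C\epsilon$, we also have
\[
a\sqrt{1-|Z|^2}\geq\theta(s)-\Bigl(\frac12+C\epsilon\Bigr)|Z|^2+(1-C\epsilon)e .
\]
Substituting into \eqref{eq:calibration}, we get
\begin{equation}\label{eq:step3}
P_g(E)\geq\int\theta(s)+(1-C\epsilon)\int e+(n-C\epsilon)\|f\|^2-C\|f_0+f_1\|^2 .
\end{equation}

\medskip
\noindent\textit{Step 4: The constraints.} By \eqref{eq:localhyp}, the function
\[
u-V(1)=\theta(1)f+O(f^2)+d
\]
is orthogonal to the harmonics of degrees $0$ and $1$. With \eqref{eq:ray}, this gives $\|f_0+f_1\|\leq C(\|f\|^2+\int e)$. Since also $\|f_0+f_1\|\leq C\epsilon$, we obtain
\begin{equation}\label{eq:lowmodes}
\|f_0+f_1\|^2\leq C\epsilon\Bigl(\|f\|^2+\int e\Bigr).
\end{equation}

Let $h:=\theta'(1)/\theta(1)=m+O(\epsilon)$. The function $\theta-hV$ has vanishing derivative at $1$, and its second derivative is $-m+O(\epsilon)$ on $[1-\epsilon,1+\epsilon]$. The volume constraint reads $\int(V(s)-V(1))=-\int d$. By Taylor's formula and \eqref{eq:ray},
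\begin{equation}\label{eq:taylor}
\int\theta(s)-\sigma\theta(1)\geq-\Bigl(\frac mn+C\epsilon\Bigr)\int e-\Bigl(\frac m2+C\epsilon\Bigr)\|f\|^2 .
\end{equation}
Combining \eqref{eq:step3}, \eqref{eq:lowmodes}, and \eqref{eq:taylor}, we conclude that
\[
P_g(E)-\sigma\theta(1)\geq\Bigl(\frac1n-C\epsilon\Bigr)\int e+\Bigl(\frac{n+1}2-C\epsilon\Bigr)\|f\|^2 .
\]
Both coefficients are positive for small $\epsilon$, which proves the inequality.

If equality holds, then $f=e=0$ almost everywhere. Hence $s=\rho=1$ and $J(1,\xi)=\theta(1)$ for almost every $\xi$. Thus $E=B_1(o)$ up to a null set. The monotonicity and continuity of $J/\theta$ give $J=\theta$ for $0<r<1$.
\end{proof}

\section{Main reduction}\label{sec:reduction}

We now place a potential counterexample in the setting of Lemma~\ref{lem:local}. Only the condition $\Sec_g\le0$ is used here.

\begin{proposition}\label{prop:annulus}
For every $\epsilon\in(0,1)$ there exists $\eta=\eta(n,\epsilon)\in(0,1)$ with the following property. Let $E$ be an $(m+\eta)$-regular set in a Cartan--Hadamard manifold $(M^n,g)$, with
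\[
P_g(E)\leq\sigma+\eta,\qquad|\vol_g(E)-\omega_n|\leq\eta .
\]
Then there is a point $o\in M$ such that $B_{1-\epsilon}(o)\subset E\subset B_{1+\epsilon}(o)$ and, in polar coordinates centered at $o$, $\int_E\xi\,d\vol_g=0$.
\end{proposition}

\begin{proof}
Let $\Gamma=\partial E$, and denote by $\Av$ the average over $\Gamma$.

\medskip
\noindent\textit{Step 1: A lower density bound.} Fix $x\in\Gamma_{\rm reg}$ and let $A(t):=\cH^m(\Gamma\cap B_t(x))$. We apply \eqref{eq:firstvar} to radial cutoffs of the field $\nabla(d_g(x,\cdot)^2/2)$. By \eqref{eq:rauch}, this gives $mA\leq tA'+ntA$ in the sense of distributions. Thus $e^{nt}t^{-m}A(t)$ is nondecreasing, and its limit at $0$ is $\omega_m$. Since regular points are dense,
\begin{equation}\label{eq:density}
\cH^m(\Gamma\cap B_t(x))\geq c\,t^m\quad\text{for all }x\in\Gamma,\ 0<t\leq1 .
\end{equation}
The same proof applies to any nonempty relatively open and closed subset of $\Gamma$.

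\medskip
\noindent\textit{Step 2: An approximate Poincar\'e inequality.} Divide the inequality of Theorem~\ref{thm:sobolev} by $m^2\cH^m(\Gamma)$ and note that $p-2=4/(m-2)$. For Lipschitz functions with $0\leq u\leq2$, we obtain
\[
\frac{p-2}m\,\Av|\nabla u|^2+\Av u^2\geq(\Av u^p)^{2/p}-C\eta .
\]
Let $f$ be Lipschitz with $\Av f=0$ and $|f|\leq L$. Take $u=1+tf$ with $t:=\eta^{1/3}/L$. Then $(\Av u^p)^{2/p}=1+(p-1)t^2\Av f^2+O(\eta)$, and hence
\begin{equation}\label{eq:poincare}
\Av f^2\leq\frac1m\Av|\nabla f|^2+CL^2\eta^{1/3}.
\end{equation}

If $\Gamma$ were a disjoint union of two nonempty compact sets, both would have area at least $c$ by Step 1. A function constant on each of them would then contradict \eqref{eq:poincare} for small $\eta$. So $\Gamma$ is connected. Together with \eqref{eq:density} and the area bound, this gives $\operatorname{diam}\Gamma\leq C$.

\medskip
\noindent\textit{Step 3: $\Gamma$ is close to a sphere.} Let $o'$ minimize $y\mapsto\Av\,d_g(y,\cdot)^2$, and put $r:=d_g(o',\cdot)$. Then $r\leq C$ on $\Gamma$, and the coordinates $f_1,\dots,f_n$ of $\exp_{o'}^{-1}$ have mean zero on $\Gamma$. By \eqref{eq:rauch}, their tangential gradients satisfy $\sum_i|\nabla f_i|^2\leq m$. Summing \eqref{eq:poincare} over $i$ yields
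\[
\Av r^2\leq1+C\eta^{1/3}.
\]
On the other hand, \eqref{eq:firstvar} with $X=r\nabla r$ gives $m\leq(m+\eta)\Av r$. Hence $\Av(r-1)^2\leq C\eta^{1/3}$. Since $r$ is $1$-Lipschitz, \eqref{eq:density} improves this to
\[
|r-1|<\delta\ \text{ on }\Gamma,\qquad\text{where }\delta:=C\eta^{1/(3m+6)}.
\]

The set $\{r\geq1+\delta\}$ is connected, unbounded, and disjoint from $\Gamma$, so it does not meet $E$. The ball $\{r<1-\delta\}$ is either contained in $E$ or disjoint from it. In the second case, the field $(r-1+\delta)\nabla r$ has divergence at least $1$ on $E$, so $\vol_g(E)\leq2\delta P_g(E)$. This is impossible for small $\eta$. Therefore
\begin{equation}\label{eq:trapped}
B_{1-\delta}(o')\subset E\subset B_{1+\delta}(o').
\end{equation}

\medskip
\noindent\textit{Step 4: Moving the center.} Let $o=\exp_{o'}(z)$ minimize $F(y):=\int_Ed_g(y,\cdot)\,d\vol_g$. The equation $\nabla F(o)=0$ is the required condition $\int_E\xi\,d\vol_g=0$. It remains to estimate $|z|$.

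By \eqref{eq:trapped} and $J\geq r^m$, the measure $\vol_g|_E$ is the sum of two nonnegative measures. The first is the image under $\exp_{o'}$ of the Lebesgue measure on $\{|y|<1-\delta\}$. The second has mass at most $C\delta$, because $\vol_g(E)\le\omega_n+\eta$. Since $d_g(o,\exp_{o'}y)\geq|z-y|$, we get
\[
0\geq F(o)-F(o')\geq\int_{|y|<1-\delta}\bigl(|z-y|-|y|\bigr)\,dy-C\delta|z| .
\]
The integral is a convex radial function of $z$, with Hessian at least $c$ near $0$. It is therefore at least $c\min\{|z|^2,|z|\}$. Hence $|z|\leq C\delta$, and the proposition follows from \eqref{eq:trapped}.
\end{proof}

\section{Proof for small volumes}\label{sec:small}

We prove a general statement, which turns a lower bound on the mean curvature of geodesic spheres into an isoperimetric inequality. Let $\theta(r)=r^m\phi(r)$, where $\phi\in C^2([0,1])$ is positive and $\phi(0)=1$. Put $V(r):=\int_0^r\theta$ and define $I_\theta(\sigma V(r)):=\sigma\theta(r)$, so that
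\[
I_\theta'(\sigma V(r))=\theta'(r)/\theta(r).
\]

\begin{theorem}\label{thm:general}
There exists $v_0>0$, depending only on $n$ and on a bound for $\|\phi\|_{C^2}$, with the following property. Let $(M^n,g)$ be a Cartan--Hadamard manifold in which the distance $r$ from every point satisfies $\Delta r\geq\theta'/\theta$ for $0<r<1$. Then
\[
P_g(E)\geq I_\theta(\vol_g(E))\quad\text{whenever }0<\vol_g(E)\leq v_0 .
\]
If equality holds, then $E$ is, up to a null set, a geodesic ball $B_R(o)$, and $\Delta r=\theta'/\theta$ on $B_R(o)\setminus\{o\}$.
\end{theorem}

We first fix the constants. Take $\epsilon$ from Lemma~\ref{lem:local} and $\eta=\eta(n,\epsilon)$ from Proposition~\ref{prop:annulus}. As $R\to0$, the functions $\theta^R(r):=r^m\phi(Rr)$ converge to $r^m$ in $C^2([0,2])$. Choose $R_0\in(0,\frac12)$ such that $\phi\ge\frac12$ on $[0,R_0]$ and, for all $R\leq R_0$,
\begin{equation}\label{eq:choice}
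\begin{gathered}
\|\theta^R-r^m\|_{C^2}\leq\epsilon,\qquad\frac{(\theta^R)'(1)}{\theta^R(1)}\leq m+\eta,\\
\sigma\theta^R(1)\leq\sigma+\eta,\qquad\Bigl|\sigma\int_0^1\theta^R-\omega_n\Bigr|\leq\eta .
\end{gathered}
\end{equation}
Set $v_0:=\omega_nR_0^n/2$, so that $v_0\leq\sigma V(R_0)$. For sets of volume at most $v_0$, define
\[
\mathcal F(G):=P_g(G)-I_\theta(\vol_g(G)).
\]

\begin{lemma}\label{lem:minimizer}
Let $B\subset M$ be a geodesic ball with $\vol_g(B)>v_0$. Suppose that $E$ has positive volume and minimizes $\mathcal F$ among subsets of $B$ of volume at most $v_0$. Then $\mathcal F(E)=0$, and $E$ is a ball as in the equality statement of Theorem~\ref{thm:general}.
\end{lemma}

\begin{proof}
Write $\vol_g(E)=\sigma V(R)$ with $R\leq R_0$. Comparison with the empty set gives $P_g(E)\leq\sigma\theta(R)$. The set $E$ has least perimeter in $B$ for its volume, so Proposition~\ref{prop:regularity} applies. Since $\vol_g(E)<\vol_g(B)$, there is a regular point of $\partial E$ inside $B$. Inward variations near that point are admissible, and they give
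\[
H_0\leq I_\theta'(\vol_g(E))=\theta'(R)/\theta(R).
\]

We next check that $H>0$. Let $X=\nabla(d_g(b,\cdot)^2/2)$, where $b$ is the center of $B$. On $\partial E\cap\partial B$ we have $\langle X,\nu\rangle>0$, so \eqref{eq:rauch} and \eqref{eq:firstvar} give
\[
mP_g(E)\leq\int_{\partial E}H\langle X,\nu\rangle\leq H_0\int_{\partial E}\langle X,\nu\rangle=H_0\int_E\dv X .
\]
Hence $H_0>0$. Almost everywhere on $\partial E\cap\partial B$, the function $H$ agrees with the mean curvature of $\partial B$, which is positive. Thus $0<H\leq\theta'(R)/\theta(R)$ almost everywhere on $\partial E$.

Now pass to the metric $R^{-2}g$. It is a Cartan--Hadamard metric whose distance functions satisfy $\Delta r\geq(\theta^R)'/\theta^R$ for $0<r<2$. By \eqref{eq:choice}, Proposition~\ref{prop:annulus} applies to $E$ and provides a point $o$ for which \eqref{eq:localhyp} holds with the model $\theta^R$. Lemma~\ref{lem:local} then gives $\mathcal F(E)\geq0$. So $\mathcal F(E)=0$, and the equality case of that lemma finishes the proof.
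\end{proof}

\subsection{The inequality.}
Suppose that $\mathcal F(G)<0$ for some set $G$ of volume at most $v_0$, and fix $b\in M$. By the coarea formula, there are radii $t_j\to\infty$ with $P_g(G\cap B_{t_j}(b))\leq P_g(G)+o(1)$. Since $I_\theta$ is continuous, we may assume that $G$ lies in a ball $B$ with $\vol_g(B)>v_0$.

By compactness and lower semicontinuity, $\mathcal F$ has a minimizer among subsets of $B$ of volume at most $v_0$. The minimum is negative, so the minimizer has positive volume. This contradicts Lemma~\ref{lem:minimizer}.

\subsection{The equality case.}
Let $0<\vol_g(E)\leq v_0$ and $\mathcal F(E)=0$. By the inequality, $E$ minimizes $\mathcal F$, and in particular it is an isoperimetric region in $M$. So $\partial^*E$ has constant generalized mean curvature $H_0$: identity \eqref{eq:firstvar} holds on $\partial^*E$ with $H=H_0$ for compactly supported fields.

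The proof of \eqref{eq:density} then shows that unit balls centered on $\partial^*E$ contain a fixed positive amount of perimeter, depending only on $n$ and $H_0$. Since $P_g(E)<\infty$, the set $\partial^*E$ is bounded. The complement of a ball in $M$ is connected and has infinite volume, so $E$ is bounded up to a null set. We apply Lemma~\ref{lem:minimizer} in a large ball containing $E$. This concludes the proof of Theorem~\ref{thm:general}.\qed

\subsection{Proof of Theorems~\ref{thm:rankone} and \ref{thm:complex}.}
By Lemma~\ref{lem:riccati}, Theorem~\ref{thm:general} applies with $\theta=\theta_q$. The functions $\theta_q/r^m$ are bounded in $C^2([0,1])$ uniformly in $q\in[0,m]$, so $v_0$ depends only on $n$. If equality holds, Lemma~\ref{lem:rigidity} identifies the ball. Conversely, balls in the models give equality by \eqref{eq:model}. This proves Theorem~\ref{thm:rankone}.

The hypotheses of Theorem~\ref{thm:complex} imply Assumption~\ref{as:q} with $q=1$. Indeed, if some $k_i\leq-4$, then the sum in the assumption is at most $-4-(n-2)=-(n+2)$. Otherwise, this sum is the Ricci curvature. Finally, for $q=1$ we have $v=\omega_n\sinh^nr$ and
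\[
I_1(v)^2=n^2\omega_n^2\sinh^{2n-2}r\,(1+\sinh^2r)=n^2\omega_n^{2/n}v^{2-2/n}+n^2v^2 .
\]
For $n\geq4$, the only rank one model with parameter $1$ is $\mathbb{CH}^{n/2}$. This proves Theorem~\ref{thm:complex}.\qed

\section{On the arbitrary volume regime}\label{sec:arbitrary}

We conjecture that Theorem~\ref{thm:rankone} holds for every volume. For $q=0$ and $q=n-1$, this is the generalized Cartan--Hadamard conjecture.

The conjectured inequality is asymptotically correct for large volumes. The function $\theta_q'/\theta_q$ decreases to $m+q$, so \eqref{eq:laplacian} and the divergence theorem give $I_{(M,g)}(v)\geq(m+q)v$, while $I_q(v)/v\to m+q$ as $v\to\infty$. For $q=1$, this bound and the Euclidean inequality of \cite{OAI} control the two terms of \eqref{eq:complex} separately. Hence $I_{(M,g)}\geq I_1/\sqrt2$ for all volumes.

Lemmas~\ref{lem:riccati} and \ref{lem:rigidity} hold for every radius. Smallness is used in Lemma~\ref{lem:local}, where the model sphere is treated as nearly round, and in Proposition~\ref{prop:annulus}, where constants must nearly saturate Theorem~\ref{thm:sobolev}. Both properties fail for large spheres of $\mathbb{CH}^{n/2}$, so the conjecture requires a further idea.

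\end{document}
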